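\documentclass[leqno,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\alph{enumi})}}

\newtheorem{ThmAlpha}{Theorem}
\renewcommand{\theThmAlpha}{\Alph{ThmAlpha}}
\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{construction}[equation]{Construction}
\newtheorem{notation}[equation]{Notation}
\newtheorem{recollection}[equation]{Recollection}
\theoremstyle{remark}
\newtheorem*{example*}{Example}
\newtheorem*{remark*}{Remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\cA}{\mathcal{A}}
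\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\twoCAlg}{\mathrm{2CAlg}}
\newcommand{\Catperf}{\mathrm{Cat}^{\mathrm{perf}}_{\infty}}
\newcommand{\GZar}{\cG_{\mathrm{Zar}}}
\newcommand{\Guni}{\cG_{\mathrm{uni}}}
\newcommand{\Pf}{\mathrm{P}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spc}{Spc}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Shv}{Shv}
\DeclareMathOperator{\LTop}{LTop}
\DeclareMathOperator{\Prin}{Prin}
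\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\Specu}{\Spec^{\mathrm{u}}}
\newcommand{\Spcu}{\Spc^{\mathrm{u}}}

\title{Higher Zariski Geometry without Rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{18G80, 18F10, 18N60, 14A20}

\begin{document}

\begin{abstract}
Aoki, Barthel, Chedalavada, Schlank and Stevenson proved that their Zariski spectrum is fully faithful on rigid $2$-rings. We extend this embedding to all $2$-rings. The main step is to determine which families of principal Verdier quotients of an arbitrary $2$-ring satisfy descent after every base change. The answer is a finite condition in the homotopy category, which we call unimodularity. Unimodular families define a geometry whose spectrum functor is fully faithful on all $2$-rings and agrees with the Zariski spectrum on rigid ones. Its topology is the finest one on Verdier quotients for which full faithfulness holds. The underlying space of the new spectrum is a spectral space of thick tensor ideals containing the Balmer spectrum. We compute it for diagrams on a finite poset with values in a rigid $2$-ring.
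\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}

A commutative ring can be recovered from its Zariski spectrum by taking global sections, and this requires no hypothesis on the ring. Aoki, Barthel, Chedalavada, Schlank and Stevenson \cite{ABCSS} categorified this statement. They work with \emph{$2$-rings}, that is, small idempotent-complete stable $\infty$-categories with a biexact symmetric monoidal structure, and construct an adjunction
\[
\Spec\colon \twoCAlg \rightleftarrows \{\text{locally $2$-ringed spaces}\}^{\op} :\Gamma .
\]
The space underlying $\Spec\cK$ is the Balmer spectrum $\Spc\cK$ of \cite{Bal}. Their main theorem says that $\Spec$ is fully faithful on \emph{rigid} $2$-rings, those in which every object is dualizable. Chedalavada \cite{Che} has since shown that a rigid $2$-scheme is affine exactly when it is quasicompact and quasiseparated.

Many $2$-rings are not rigid, for instance free $2$-rings and most categories of constructible sheaves or of quiver representations. The theorem can fail for them \cite[\S5.2]{ABCSS}, and the simplest example shows that the Balmer spectrum itself is too small.

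\begin{example*}
Let $k$ be a field and let $\cK=\Fun([1],\Perf_k)$ with the pointwise tensor product. Then $\Spc\cK$ is a discrete space with two points. The global sections of a sheaf on this space are the product of its two stalks. But $\cK$ is not a product of two nonzero $2$-rings, since the endomorphism ring of its unit is $k$. So no sheaf of $2$-rings on $\Spc\cK$ with nonzero stalks has global sections $\cK$.
\end{example*}

To remove the rigidity hypothesis one must therefore add points to the spectrum, or equivalently discard some Zariski covers. We determine exactly which covers have to be discarded, and obtain the following extension of the theorem of \cite{ABCSS}. Precise formulations are given in Theorems~\ref{thm:B} and~\ref{thm:C}.

\begin{theorem*}[Fundamental Adjunction for All $2$-Rings]
Locally $2$-ringed spaces form a full subcategory of an $\infty$-category of weakly locally $2$-ringed spaces, for which there is an adjunction
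\[
\Specu\colon \twoCAlg \rightleftarrows \{\text{\textup{weakly locally $2$-ringed spaces}}\}^{\op} :\Gamma .
\]
The functor $\Specu$ is fully faithful on all of $\twoCAlg$. For every $2$-ring $\cK$, the Zariski spectrum $\Spec\cK$ is the restriction of $\Specu\cK$ to a subspace, and $\Spec\cK=\Specu\cK$ if $\cK$ is rigid.
\end{theorem*}

Full faithfulness alone could be achieved by discarding all nontrivial covers, which leaves no descent at all. The content of our results is that the largest possible class of covers can be described explicitly, and that it contains every Zariski cover of a rigid $2$-ring.

\subsection{Universal descent}\label{ssec:introdescent}

Let $(a_i)_{i\in I}$ be a family of objects of a $2$-ring $\cK$, and let $\Pf(I)$ be the poset of nonempty finite subsets of $I$. For a $\cK$-algebra $\cL$ we put $\cL_S=\cL/\langle a_i\mid i\in S\rangle$ and consider the \v{C}ech comparison functor
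\[
\delta_{\cL}\colon \cL\longrightarrow \lim_{S\in\Pf(I)}\cL_S .
\]
If $\cK$ is rigid and $I$ is finite, then $\delta_\cK$ is an equivalence as soon as $\bigotimes_i a_i=0$. This is the descent theorem \cite[Theorem D]{ABCSS}, which refines the gluing results of Balmer and Favi \cite{BF}. In general the vanishing of the tensor product has to be witnessed by further data.

\begin{definition*}
For $a\in\cK$ and morphisms $\eps\colon w\to\unit$ and $\eps'\colon w'\to\unit$ in $\cK$, write $\eps\le_a\eps'$ if $a\otimes\eps$ factors through $a\otimes\eps'$. A \emph{vanishing flag} for a sequence $(a_1,\dots,a_n)$ consists of morphisms $\eps_i\colon w_i\to\unit$ in $\cK$, for $0\le i\le n$, such that
\[
\mathrm{id}_{\unit}=\eps_0\le_{a_1}\eps_1\le_{a_2}\cdots\le_{a_n}\eps_n=0 .
\]
A finite family of objects is \emph{unimodular} if each of its orderings has a vanishing flag.
\end{definition*}

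This condition depends only on the homotopy category of $\cK$. It implies $\bigotimes_i a_i=0$, and the converse holds for dualizable objects (Lemma~\ref{lem:basic}). In particular, for elements $f_i$ of a commutative ring $R$, the objects $\cofib(f_i)\in\Perf_R$ form a unimodular family exactly when $(f_1,\dots,f_n)$ is a unimodular row. We write $[-,-]$ for the internal hom of $\Ind(\cK)$.

\begin{ThmAlpha}\label{thm:A}
Let $(a_i)_{i\in I}$ be a family of objects of a $2$-ring $\cK$, with $I$ any set. The following are equivalent.
\begin{enumerate}
\item Some finite subfamily is unimodular.
\item Some finite subfamily satisfies, in each of its orderings $(a_1,\dots,a_n)$,
\[
[a_1,a_1\otimes[a_2,a_2\otimes\cdots\otimes[a_n,a_n]\cdots]]=0 .
\]
\item The functor $\delta_\cL$ is an equivalence for every $\cK$-algebra $\cL$.
\item The functor $\cM\to\lim_{S\in\Pf(I)}\cK_S\otimes_\cK\cM$ is an equivalence for every $\cK$-module $\cM$.
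\item The functor $\delta_\cL$ is faithful for every $\cK$-algebra $\cL$.
\end{enumerate}
\end{ThmAlpha}

The closest earlier result without rigidity is due to Krause \cite[Theorem 1]{Kra}. He shows that two thick subcategories of a triangulated category have Mayer--Vietoris sequences if and only if every morphism between them factors through their intersection. That condition concerns a single square and is not stable under base change. For example, the restrictions from $\Fun([2],\Perf_k)$ to $\{0<1\}$ and $\{1<2\}$ satisfy descent, but base change to $\{0<2\}$ turns them into the example above.

The proof in the rigid case rests on the fact that finite localizations of $\Ind(\cK)$ are smashing, and hence commute with each other. Neither property holds in general. We use a vanishing flag to build a finite filtration of $\Ind(\cK)$ such that, on each layer, one of the localizations is the identity. For the converse we construct a $\cK$-algebra containing a universal morphism that passes through all the ideals $\langle a_i\rangle$ in a given order.

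\subsection{Geometries}

The adjunction of \cite{ABCSS} comes from a \emph{geometry} $\GZar$ in the sense of Lurie \cite{DAGV}. Its underlying $\infty$-category is the opposite of the $\infty$-category $\twoCAlg^\omega$ of compact $2$-rings, and its admissible morphisms are the quotients $\cK\to\cK/\langle a\rangle$. We keep both, and define $\Guni$ by taking as covers the families $\{\cK\to\cK/\langle a_i\rangle\}$ with $(a_i)$ unimodular.

\begin{ThmAlpha}\label{thm:B}
The data $\Guni$ form a geometry, and the following hold.
\begin{enumerate}
\item The spectrum functor $\Specu=\Spec^{\Guni}\colon\twoCAlg\to\LTop(\Guni)$ is fully faithful.
\item Let $\cG$ be any geometry on $(\twoCAlg^\omega)^\op$ whose unit $\cK\to\Gamma(\Spec^\cG\cK)$ is faithful for every $2$-ring $\cK$. Then every admissible cover of $\cG$ that consists of Karoubi quotients is a cover for $\Guni$.
\item Let $\cG$ be a geometry on $(\twoCAlg^\omega)^\op$ with the same admissible morphisms as $\GZar$. Then $\Spec^\cG$ is fully faithful if and only if the topology of $\cG$ is contained in that of $\Guni$.
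\end{enumerate}
\end{ThmAlpha}

Thus the unimodular topology plays the role of the canonical topology \cite[Expos\'e II]{SGA4} for Karoubi quotients. A \emph{weakly locally $2$-ringed space} is a sober space $X$ together with a $\Guni$-structure on $\Shv(X)$.

\subsection{Comparison with the Balmer spectrum}

Call a thick tensor ideal $\cJ\subseteq\cK$ \emph{weakly prime} if every unimodular family in $\cK/\cJ$ has a member equal to zero. Let $\Spcu\cK$ be the set of weakly prime ideals, with the topology generated by the sets $U(a)=\{\cJ\mid a\in\cJ\}$ for $a\in\cK$.

\begin{ThmAlpha}\label{thm:C}
Let $\cK$ be a $2$-ring.
\begin{enumerate}
\item The space $\Spcu\cK$ is spectral, and $\Specu\cK\simeq(\Shv(\Spcu\cK),\cO)$ with $\cO(U(a))\simeq\cK/\langle a\rangle$. The stalk of $\cO$ at $\cJ$ is $\cK/\cJ$.
\item The Balmer spectrum is a subspace of $\Spcu\cK$, and $\Spec\cK$ is the restriction of $\Specu\cK$ to this subspace.
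\item We have $\Spec\cK=\Specu\cK$ if and only if, for all $a,b\in\cK$, the pair $(a,b)$ is unimodular in $\cK/\langle a\otimes b\rangle$. This holds if $\cK$ is rigid.
\end{enumerate}
\end{ThmAlpha}

Other spaces attached to non-rigid monoidal categories are built from tensor idempotents. Examples are the sheaf representation of Barbosa and Heunen \cite{BH} and the smashing spectrum as characterized by Aoki \cite{Aok2}. The space $\Spcu\cK$ instead has an open subset for every principal ideal, whether or not the corresponding localization is smashing.

The additional points can be computed in examples. For a finite poset $Q$, let $\Ch(Q)$ be the set of nonempty chains in $Q$. A subset of $\Ch(Q)$ is declared open if it is closed under passage to nonempty subchains.

\begin{ThmAlpha}\label{thm:D}
Let $Q$ be a finite poset and $\cK$ a rigid $2$-ring, and give $\Fun(Q,\cK)$ the pointwise tensor product. There is a homeomorphism
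\[
\Ch(Q)\times\Spc\cK\xrightarrow{\ \sim\ }\Spcu\Fun(Q,\cK),\qquad (C,\cP)\mapsto\{a\mid a(q)\in\cP\text{ for all }q\in C\}.
\]
The prime ideals correspond to the chains with one element.
\end{ThmAlpha}

The Balmer spectrum of $\Fun(Q,\cK)$ was computed by Aoki \cite{Aok1} and does not depend on the order of $Q$. By contrast, Theorem~\ref{thm:D} and \cite{McC} show that $\Spcu\Fun(Q,\Perf_k)$ has the weak homotopy type of the order complex of $Q$. Chains index the gluing data in a similar way in fracture cubes \cite{AB} and in stratified noncommutative geometry \cite{AMR}.

\begin{remark*}
The optimality in Theorem~\ref{thm:B} refers to all $2$-rings at once. An individual $2$-ring may be recovered from its Zariski spectrum even though $\Spec\cK\ne\Specu\cK$, and we do not classify such $2$-rings.
\end{remark*}

\subsection{Outline of present work}

Section~\ref{sec:unimodular} develops vanishing flags and translates them into a condition on $\Ind(\cK)$. Section~\ref{sec:descent} proves Theorem~\ref{thm:A}. Section~\ref{sec:geometry} constructs the geometry and proves Theorems~\ref{thm:B}, \ref{thm:C} and~\ref{thm:D}. We use the foundational results of \cite[\S\S2--4]{ABCSS}, but not their descent theorem.

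\subsection{Conventions and Notation}

We follow \cite{ABCSS}, with these additions.
\begin{enumerate}
\item An \emph{ideal} is a thick tensor ideal. The \emph{Karoubi quotient} $\cK/\cI$ is the idempotent completion of the Verdier quotient. An object and its image under a map of $2$-rings are denoted by the same letter.
\item A \emph{$\cK$-algebra} is a map of $2$-rings $\cK\to\cL$. A \emph{$\cK$-module} is an object of $\Mod_\cK(\Catperf)$.
\item $\Hom$ denotes the mapping spectrum. The words \emph{null}, \emph{factors through} and \emph{faithful} refer to homotopy categories.
\item Families may be empty. The empty family in $\cK$ is unimodular if and only if $\cK=0$, so weakly prime ideals are proper.
\end{enumerate}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Unimodular Families in a 2-Ring}\label{sec:unimodular}

We first collect the formal properties of vanishing flags. We then express their existence as a vanishing statement in $\Ind(\cK)$, in two forms, one for each direction of Theorem~\ref{thm:A}.

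\subsection{Basic notions}

\begin{recollection}\label{rec:quotients}
We use the following standard facts; see \cite[\S\S2.1--2.2]{ABCSS}.
\begin{enumerate}
\item The $\infty$-category $\twoCAlg$ is compactly generated. Limits and filtered colimits in $\twoCAlg$ and in $\Catperf$ are computed on underlying $\infty$-categories.
\item The functor $\cI\mapsto\cK/\cI$ from ideals to $\cK$-algebras is a fully faithful left adjoint. In particular $\cK/\cI$ is the filtered colimit of the $\cK/\langle a\rangle$ with $a\in\cI$. For a $\cK$-algebra $\cL$ we have $\cK/\cI\otimes_\cK\cL\simeq\cL/\langle\cI\rangle$.
\item The functor $\Ind(\cK)\to\Ind(\cK/\cI)$ has kernel $\Ind(\cI)$, and its right adjoint is fully faithful and preserves colimits.
\end{enumerate}
Moreover, for every $b\in\cK/\cI$ the object $b\oplus\Sigma b$ lifts to $\cK$, since it is the cofiber of an idempotent endomorphism in the Verdier quotient.
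\end{recollection}

\begin{lemma}\label{lem:basic}
Let $a_1,\dots,a_n$ be objects of a $2$-ring $\cK$.
\begin{enumerate}
\item If $\eps\le_a\eps'$ and $b$ is a retract of $a\otimes x$ for some $x\in\cK$, then $\eps\le_b\eps'$. In particular, replacing $a_i$ by $a_i\oplus\Sigma a_i$ does not affect unimodularity.
\item If a subsequence of $(a_1,\dots,a_n)$ has a vanishing flag, then so does the whole sequence.
\item If $(a_1,\dots,a_n)$ has a vanishing flag, then $a_1\otimes\dots\otimes a_n=0$.
\item Maps of $2$-rings preserve unimodular families. If $\cK=\colim_\alpha\cK_\alpha$ is a filtered colimit and a finite family in some $\cK_\alpha$ becomes unimodular in $\cK$, then it becomes unimodular in some $\cK_\beta$.
\item Suppose that $a_1\otimes\dots\otimes a_n=0$. If all $a_i$ are dualizable, or if $n=2$ and one of the two objects is dualizable, then the family is unimodular.
\end{enumerate}
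\end{lemma}

\begin{proof}
For (a), tensor the given factorization with $x$ and compose it with the inclusion and retraction of $b$. For (b), note that $\eps\le_a\eps$ always holds, so we may repeat terms of the flag. For (c), put $x=\bigotimes_i a_i$. By (a), the identity $x\otimes\eps_0$ factors successively through each $x\otimes\eps_i$, and the last of these is null. Part (d) holds because unimodularity is witnessed by finitely many objects, morphisms and equations in the homotopy category.

For (e), recall that if $d$ is dualizable, then $d\otimes\mathrm{ev}_d$ is a split epimorphism and $d\otimes\mathrm{coev}_d$ is a split monomorphism, by a triangle identity. If all $a_i$ are dualizable, it follows that the morphisms $\eps_i=\mathrm{ev}_{a_1}\otimes\dots\otimes\mathrm{ev}_{a_i}$ satisfy $\eps_{i-1}\le_{a_i}\eps_i$. The source of $\eps_n$ is zero, and the argument applies to every ordering. Finally, suppose that $d\otimes b=0$ with $d$ dualizable. For the ordering $(d,b)$ take $\eps_1=\mathrm{ev}_d$. For the ordering $(b,d)$ take $\eps_1\colon\fib(\mathrm{coev}_d)\to\unit$; then $b\otimes\eps_1$ is an equivalence and $d\otimes\eps_1$ is null.
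\end{proof}

\subsection{Closed classes}

For $x\in\cK$, the endofunctor $x\otimes-$ of $\Ind(\cK)$ preserves colimits and compact objects. Hence its right adjoint $[x,-]$ also preserves colimits.

\begin{definition}
A \emph{closed class} is a localizing subcategory $\cN\subseteq\Ind(\cK)$ that is stable under $x\otimes-$ and $[x,-]$ for all $x\in\cK$. For $a\in\cK$, we write $\Phi_a\cN$ for the smallest closed class containing $[a,Y]$ for all $Y\in\cN$.
\end{definition}

The operation $\Phi_a$ preserves inclusions, and $\Phi_a\cN\subseteq\cN$. For different objects $a$ these operations need not commute.

\begin{construction}\label{cons:E}
Given a sequence $(a_1,\dots,a_n)$ in $\cK$, define objects of $\Ind(\cK)$ by
\[
E_{n+1}=\unit,\qquad E_i=[a_i,a_i\otimes E_{i+1}]\quad(1\le i\le n).
\]
The adjunction units give maps $E_{n+1}\to E_n\to\dots\to E_1$, and we write $\eta_i\colon\unit\to E_i$ for their composites. Thus $\eta_{n+1}=\mathrm{id}_\unit$, and $\eta_i$ is adjoint to $a_i\otimes\eta_{i+1}$.
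\end{construction}

\begin{proposition}\label{prop:criteria}
For a sequence $(a_1,\dots,a_n)$ in $\cK$, the following are equivalent.
\begin{enumerate}
\item The sequence has a vanishing flag.
\item $\Phi_{a_1}\Phi_{a_2}\cdots\Phi_{a_n}\Ind(\cK)=0$.
\item $E_1=0$.
\item The map $\eta_1\colon\unit\to E_1$ is null.
\end{enumerate}
\end{proposition}

\begin{lemma}\label{lem:killed}
Suppose that $\eps\le_a\eps'$, and let $Y\in\Ind(\cK)$. If $\eps'\otimes Y$ is null, then $\eps\otimes[a,Y]$ is null.
\end{lemma}

\begin{proof}
Let $c\colon a\otimes[a,Y]\to Y$ be the counit. Up to the symmetry, the adjoint of $\eps\otimes[a,Y]$ is
\[
c\circ(\eps\otimes a\otimes[a,Y])\colon w\otimes a\otimes[a,Y]\to Y.
\]
By hypothesis this factors through $c\circ(\eps'\otimes a\otimes[a,Y])\simeq(\eps'\otimes Y)\circ(w'\otimes c)$, which is null.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:criteria}]
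(a)$\Rightarrow$(b). Let $\cN(\eps)$ be the localizing subcategory generated by the objects $Y$ for which $\eps\otimes Y$ is null. This class of generators is stable under $x\otimes-$. It is also stable under $[x,-]$, by Lemma~\ref{lem:killed} applied to $\eps\le_x\eps$. Both functors preserve colimits, so $\cN(\eps)$ is a closed class. In the same way, Lemma~\ref{lem:killed} gives $\Phi_{a_i}\cN(\eps_i)\subseteq\cN(\eps_{i-1})$. Since $\cN(\eps_n)=\Ind(\cK)$ and $\cN(\eps_0)=0$, we obtain (b).

(b)$\Rightarrow$(c)$\Rightarrow$(d). By descending induction, $E_i$ lies in $\Phi_{a_i}\cdots\Phi_{a_n}\Ind(\cK)$. This gives the first implication, and the second is clear.

(d)$\Rightarrow$(a). Starting from $\eps_0=\mathrm{id}_\unit$, we construct $\eps_i$ such that $\eps_{i-1}\le_{a_i}\eps_i$ and $\eta_{i+1}\eps_i$ is null. Suppose that $\eta_i\eps_{i-1}$ is null, which for $i=1$ is the hypothesis. Its adjoint $a_i\otimes(\eta_{i+1}\eps_{i-1})$ is then null. So $a_i\otimes\eps_{i-1}$ lifts to a map
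\[
a_i\otimes w_{i-1}\to a_i\otimes W,\qquad W=\fib(\eta_{i+1}).
\]
The source is compact, and $W$ is a filtered colimit of objects of $\cK$. Hence the lift factors through $a_i\otimes w_i$ for some map $w_i\to W$ with $w_i\in\cK$. The composite $\eps_i\colon w_i\to W\to\unit$ has both required properties. Finally, $\eps_n=\eta_{n+1}\eps_n$ is null.
\end{proof}

\section{Universal Descent}\label{sec:descent}

This section proves Theorem~\ref{thm:A}. We treat the two directions separately, and then combine them to describe a topology on the principal ideals of a $2$-ring.

\subsection{Descent along unimodular families}

\begin{theorem}\label{thm:descent}
Let $(a_i)_{i\in I}$ be a unimodular family in a $2$-ring $\cK$. Then the functors
\[
\Ind(\cK)\to\lim_{S\in\Pf(I)}\Ind(\cK_S)\qquad\text{and}\qquad\delta_\cK\colon\cK\to\lim_{S\in\Pf(I)}\cK_S
\]
are equivalences.
\end{theorem}

\begin{notation}
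We abbreviate $\Phi_{a_i}$ to $\Phi_i$. For $S\subseteq I$, let $\lambda_S$ be the localization endofunctor of $\Ind(\cK)$ with image $\Ind(\cK_S)$, so that $\lambda_\varnothing=\mathrm{id}$. It preserves colimits. Its kernel is the localizing subcategory generated by the objects $a_i\otimes x$ with $i\in S$ and $x\in\cK$. Consequently $Y$ is $\lambda_S$-local if and only if $[a_i,Y]=0$ for all $i\in S$.
\end{notation}

In general $\lambda_{S\cup T}$ differs from $\lambda_S\lambda_T$. The next lemma is our substitute for that identity. Its proof follows the usual construction of a finite localization by attaching cells, as in \cite{Mil}.

\begin{lemma}\label{lem:cells}
Let $\cN$ be a closed class, $Y\in\cN$, and $S\subseteq I$.
\begin{enumerate}
\item The fiber of $Y\to\lambda_SY$ lies in the localizing subcategory generated by the objects $a_i\otimes[a_i,Y']$ with $i\in S$ and $Y'\in\cN$. In particular $\lambda_SY\in\cN$.
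\item If $Y$ is $\lambda_S$-local and $l\in I$, then the fiber of $Y\to\lambda_{S\cup\{l\}}Y$ lies in $\Phi_l\cN$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $Y^0=Y$, and use the counits to define
\[
Y^{t+1}=\cofib\Bigl(\bigoplus_{i\in S}a_i\otimes[a_i,Y^t]\to Y^t\Bigr),\qquad Z^t=\fib(Y\to Y^t).
\]
Every $Y^t$ lies in $\cN$. We have $Z^0=0$, and there are cofiber sequences
\begin{equation}\label{eq:cells}
Z^t\to Z^{t+1}\to\bigoplus_{i\in S}a_i\otimes[a_i,Y^t].
\end{equation}
For $i\in S$, the functor $[a_i,-]$ sends the $i$th counit to a split epimorphism. So the map $[a_i,Y^t]\to[a_i,Y^{t+1}]$ is null, and $\colim_tY^t$ is $\lambda_S$-local. By \eqref{eq:cells}, the object $\colim_tZ^t$ lies in the kernel of $\lambda_S$. It is therefore the fiber of $Y\to\lambda_SY$, which proves (a).

For (b), apply this construction to $S\cup\{l\}$. It suffices to show that $Z^t\in\Phi_l\cN$ for all $t$, and we use induction. The object $[a_l,Y^t]$ lies in $\Phi_l\cN$ because $Y^t\in\cN$. For $i\in S$ we have $[a_i,Y]=0$, so $[a_i,Y^t]\simeq\Sigma[a_i,Z^t]$ lies in $\Phi_l\cN$ by the inductive hypothesis. Now \eqref{eq:cells} gives $Z^{t+1}\in\Phi_l\cN$.
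\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:descent}]
If $I$ is empty then $\cK=0$, so let $I=\{1,\dots,n\}$ with $n\ge1$. We regard an object of $\lim_S\Ind(\cK_S)$ as a diagram $(Y_S)_{S\in\Pf(I)}$ in $\Ind(\cK)$ such that $Y_S$ is $\lambda_S$-local and $Y_S\to Y_T$ is a $\lambda_T$-localization for all $S\subseteq T$. The first functor in the statement has the right adjoint $(Y_S)\mapsto\lim_SY_S$, by \cite[Theorem B]{HY}. We show that the unit is an equivalence and that the right adjoint is conservative.

\emph{Step 1: the unit.} For $R\subseteq I$, let $T_RY$ be the total fiber of the cube $(\lambda_SY)_{S\subseteq R}$. The functor $T_R$ preserves colimits. We prove the following claim by induction on $r=|R|$:
\begin{quote}
If $\cN$ is a closed class with $\Phi_{j_1}\cdots\Phi_{j_r}\cN=0$ for every ordering $(j_1,\dots,j_r)$ of $R$, then $T_R$ vanishes on $\cN$.
\end{quote}
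For $r=0$ the hypothesis says that $\cN=0$. Let $r>0$ and $Y\in\cN$. The cube of the object $\lambda_RY$ is constant, so $T_R\lambda_RY=0$. By Lemma~\ref{lem:cells}(a), it remains to show that $T_RZ=0$ for $Z=a_j\otimes[a_j,Y']$, where $j\in R$ and $Y'\in\cN$. We have $\lambda_SZ=0$ whenever $j\in S$, and hence $T_RZ\simeq T_{R\setminus\{j\}}Z$. Moreover $Z$ lies in the closed class $\Phi_j\cN$, which satisfies the hypothesis of the claim for $R\setminus\{j\}$. So $T_RZ=0$, and the claim follows.

By Proposition~\ref{prop:criteria}, the claim applies to $R=I$ and $\cN=\Ind(\cK)$. Therefore the unit $Y\to\lim_{S\in\Pf(I)}\lambda_SY$ is an equivalence for every $Y$.

\emph{Step 2: conservativity.} The right adjoint is exact, so it suffices to show that $\lim_SY_S=0$ forces every $Y_S$ to vanish. Put $\cN_l=\Phi_{l+1}\cdots\Phi_n\Ind(\cK)$ for $0\le l\le n$. Then
\[
\cN_n=\Ind(\cK),\qquad\cN_{l-1}=\Phi_l\cN_l,\qquad\cN_0=0.
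\]
Suppose that all $Y_S$ lie in $\cN_l$ for some $l\ge1$. For nonempty $S\subseteq I\setminus\{l\}$, the fiber $F_S$ of $Y_S\to Y_{S\cup\{l\}}$ lies in $\cN_{l-1}$ by Lemma~\ref{lem:cells}(b). Decomposing the punctured cube in the direction $l$ gives a fiber sequence
\[
\lim_{S\in\Pf(I\setminus\{l\})}F_S\longrightarrow\lim_{S\in\Pf(I)}Y_S\longrightarrow Y_{\{l\}}.
\]
The first term is a finite limit of objects of $\cN_{l-1}$, and the second is zero. Hence $Y_{\{l\}}\in\cN_{l-1}$. By Lemma~\ref{lem:cells}(a), each $Y_{S\cup\{l\}}\simeq\lambda_{S\cup\{l\}}Y_{\{l\}}$ lies in $\cN_{l-1}$. Since $F_S\in\cN_{l-1}$, so does $Y_S$. By descending induction, all $Y_S$ lie in $\cN_0=0$. This proves that the first functor is an equivalence.

\emph{Step 3: compact objects.} The $\infty$-category $\lim_S\cK_S$ is the full subcategory of $\lim_S\Ind(\cK_S)$ on the objects with compact components, so $\delta_\cK$ is fully faithful. Such an object is compact, because the poset $\Pf(I)$ is finite and colimits are computed componentwise. It therefore comes from $\Ind(\cK)^\omega=\cK$.
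\end{proof}

\subsection{Necessity of unimodularity}

\begin{theorem}\label{thm:converse}
Let $(a_i)_{i\in I}$ be a family of objects of a $2$-ring $\cK$ with no unimodular finite subfamily. Then there is a $\cK$-algebra $\cL$ for which $\delta_\cL$ is not faithful.
\end{theorem}

\begin{proof}
\emph{Step 1: an ordering.} For a finite subset $F\subseteq I$, let $O(F)$ be the set of total orders on $F$ for which the sequence $(a_i)_{i\in F}$ has no vanishing flag. These sets are finite and nonempty. By Lemma~\ref{lem:basic}(b) they form an inverse system under restriction, and its limit is nonempty. So we may fix a total order on $I$ such that no finite increasing sequence of indices gives a sequence with a vanishing flag.

\emph{Step 2: a module.} For any subset $F\subseteq I$, let $F^\pm$ be the ordered set obtained by adjoining a least element $-\infty$ and a greatest element $+\infty$. Let
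\[
\cK[F^\pm]=\cK\otimes\Fun((F^\pm)^\op,\Sp)^\omega
\]
be the free $\cK$-module on this poset, with its tautological diagram $p\mapsto x_p$. Define $\cM_F$ to be the pushout of $\cK$-modules
\[
\bigoplus_{i\in F}\cK\xleftarrow{\ \bigoplus_i(a_i\otimes-)\ }\bigoplus_{i\in F}\cK\xrightarrow{\ (-\otimes x_i)_i\ }\cK[F^\pm].
\]
The module $\cM_F$ contains a diagram $x\colon F^\pm\to\cM_F$ and objects $m_i$ with $x_i\simeq a_i\otimes m_i$ for $i\in F$. We claim that the morphism $f\colon x_{-\infty}\to x_{+\infty}$ is not null in $\cM=\cM_I$.

The module $\cM$ is the filtered colimit of the $\cM_F$ with $F$ finite. So it suffices to show that $f$ is not null in $\cM_F$ for $F=\{1<\dots<n\}$. Colimits of $\cK$-modules are computed in $\Catperf$. Exact functors $\cK^\op\to\Sp$ correspond to objects of $\Ind(\cK)$, and precomposition with $a_i\otimes-$ corresponds to $[a_i,-]$. Hence an exact functor $H\colon\cM_F^\op\to\Sp$ amounts to
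\begin{itemize}
\item a diagram $N\colon(F^\pm)^\op\to\Ind(\cK)$, where $\Hom(z,N_p)\simeq H(z\otimes x_p)$ for $z\in\cK$;
\item objects $X_i\in\Ind(\cK)$ and equivalences $N_i\simeq[a_i,X_i]$ for $i\in F$.
\end{itemize}
With the notation of Construction~\ref{cons:E}, let $N$ be the diagram
\[
\unit=E_{n+1}\to E_n\to\dots\to E_1\xrightarrow{\ \mathrm{id}\ }E_1,
\]
so that $N_{+\infty}=\unit$, $N_i=E_i$ and $N_{-\infty}=E_1$, and let $X_i=a_i\otimes E_{i+1}$. For the resulting functor $H$, the map $H(f)\colon\Hom(\unit,\unit)\to\Hom(\unit,E_1)$ sends the identity to $\eta_1$. By Step 1 and Proposition~\ref{prop:criteria}, the map $\eta_1$ is not null. This proves the claim.

\emph{Step 3: an algebra.} Let $\cL=\Sym_\cK(\cM)=\bigoplus_{r\ge0}\Sym^r_\cK(\cM)$ be the free $\cK$-algebra on $\cM$ \cite[\S3.1.3]{HA}. The $\infty$-category of $\cK$-modules is pointed, so $\cM$ is a retract of $\cL$ as a $\cK$-module. Hence $f$ is not null in $\cL$.

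Consider the functor
\[
h\colon\Pf(I)\times I^\pm\to\Sp,\qquad h(S,p)=\Hom_{\cL_S}(x_{-\infty},x_p).
\]
The morphism $\delta_\cL(f)$ is the image of the identity under $\lim_Sh(S,-\infty)\to\lim_Sh(S,+\infty)$. The assignment $S\mapsto\max S$ preserves order, so this map factors through $\lim_Sh(S,\max S)$. For $i=\max S$, the object $x_i\simeq a_i\otimes m_i$ vanishes in $\cL_S$. Thus $h(S,\max S)=0$ for all $S$, and $\delta_\cL(f)$ is null.
\end{proof}

\subsection{The unimodular topology}

Let $\Prin(\cK)$ be the poset of principal ideals of $\cK$, and write $U(x)$ for the element $\langle x\rangle$ of $\Prin(\cK)^\op$. The latter poset has greatest element $U(0)$ and meets $U(x)\wedge U(y)=U(x\oplus y)$.

\begin{definition}\label{def:topology}
The \emph{unimodular topology} $\tau_\cK$ on $\Prin(\cK)^\op$ is generated by the families $\{U(x\oplus a_i)\to U(x)\}_{i}$, where $(a_i)$ is a finite family in $\cK$ that becomes unimodular in $\cK/\langle x\rangle$.
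\end{definition}

\begin{proposition}\label{prop:sheaf}
Let $\cK$ be a $2$-ring.
\begin{enumerate}
\item The presheaf of $2$-rings $U(x)\mapsto\cK/\langle x\rangle$ is a sheaf for $\tau_\cK$.
\item A family $\{U(x\oplus a_i)\to U(x)\}_{i\in I}$ is a $\tau_\cK$-cover if and only if some finite subfamily of $(a_i)$ is unimodular in $\cK/\langle x\rangle$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\{U_i\to U\}_{i\in I}$ be a family in $\Prin(\cK)^\op$, and put $U_S=\bigwedge_{i\in S}U_i$. For $V$ in the sieve generated by this family, the poset of those $S\in\Pf(I)$ with $V\le U_S$ is nonempty and closed under binary unions, hence weakly contractible. By cofinality, the limit of a presheaf $\mathcal{F}$ over the sieve is $\lim_{S\in\Pf(I)}\mathcal{F}(U_S)$.

Theorem~\ref{thm:descent}, applied to $\cK/\langle x\rangle$, now gives descent for the generating covers. These are stable under pullback by Lemma~\ref{lem:basic}(d). Descent for a pullback-stable collection of sieves implies the sheaf condition for the topology that it generates \cite[Appendix C]{Hoy}. This proves (a).

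The ``if'' part of (b) holds by definition. Conversely, suppose that the family is a cover, and let $\cL$ be a $\cK/\langle x\rangle$-algebra. The induced map $\Prin(\cK)^\op\to\Prin(\cL)^\op$ preserves finite meets and generating covers, and hence all covers. So the $U(a_i)$ cover the greatest element of $\Prin(\cL)^\op$. By part (a) for $\cL$, the functor $\delta_\cL$ is an equivalence. Since $\cL$ was arbitrary, Theorem~\ref{thm:converse} provides a unimodular finite subfamily.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Conditions (a) and (b) are equivalent by Proposition~\ref{prop:criteria}. If (a) holds, then the $U(a_i)$ form a $\tau_\cL$-cover of $U(0)$ for every $\cK$-algebra $\cL$, so (c) follows from Proposition~\ref{prop:sheaf}(a). The functor in (d) is natural in $\cM$, and it is $\delta_\cL$ when $\cM=\cL$ is an algebra. Every module $\cM$ is a retract of $\Sym_\cK(\cM)$, so (c) and (d) are equivalent. Clearly (c) implies (e), and (e) implies (a) by Theorem~\ref{thm:converse}.
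\end{proof}

\begin{remark}
Theorem~\ref{thm:A} also settles the case of finitely many arbitrary ideals $\cI_1,\dots,\cI_n$. The quotients $\cK\to\cK/\cI_i$ satisfy descent after every base change if and only if every family $(a_i)\in\prod_i\cI_i$ is unimodular. Indeed, the comparison functor for the $\cI_i$ is the filtered colimit of those for the families $(a_i)$, which gives sufficiency. It also factors through each of them, which gives necessity by condition (e).
\end{remark}

\section{The Unimodular Geometry}\label{sec:geometry}

We now pass from descent to the spectrum functor. We then identify its underlying space and compute this space for diagram categories.

\subsection{The geometry and full faithfulness of its spectrum}

\begin{recollection}\label{rec:spec}
A \emph{geometry} consists of a small idempotent-complete $\infty$-category with finite limits, a wide subcategory of admissible morphisms stable under base change, left cancellation and retracts, and a Grothendieck topology generated by admissible morphisms. Let $\cG$ be a geometry on $(\twoCAlg^\omega)^\op$. By \cite[Theorems 2.1.1 and 2.2.12]{DAGV}, see also \cite[\S3.3]{ABCSS}, there is an adjunction
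\[
\Spec^\cG\colon\twoCAlg\rightleftarrows\LTop(\cG):\Gamma
\]
with the $\infty$-category of $\cG$-structured $\infty$-topoi, described as follows.
\begin{enumerate}
\item The $\infty$-topos of $\Spec^\cG\cK$ consists of the sheaves on a site whose objects are the base changes $\cK\to\cK'$ of admissible morphisms. Its topology is generated by the base changes of admissible covers.
\item The structure sheaf is the sheafification of the presheaf $(\cK\to\cK')\mapsto\cK'$. The unit of the adjunction is the sheafification map on the terminal object.
\end{enumerate}
By \cite[Theorem A and \S\S4.1--4.2]{ABCSS}, the Karoubi quotients between compact $2$-rings are the maps $\cK\to\cK/\langle a\rangle$ with $\cK$ compact, and they satisfy the axioms for admissible morphisms. For this choice the site in (a) has underlying category $\Prin(\cK)^\op$. The geometry $\GZar$ is obtained by taking as covers the finite families with $\bigotimes_ia_i$ tensor-nilpotent, and the $\infty$-topos of $\Spec\cK=\Spec^{\GZar}\cK$ is $\Shv(\Spc\cK)$.
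\end{recollection}

\begin{definition}
The \emph{unimodular geometry} $\Guni$ has the same underlying $\infty$-category and admissible morphisms as $\GZar$. A sieve on a compact $2$-ring $\cK$ is covering if it contains the quotients $\cK\to\cK/\langle a_i\rangle$ for some unimodular family $(a_i)$.
\end{definition}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
To see that $\Guni$ is a geometry, we only have to check that the covering sieves form a topology. Maximal sieves cover because the one-element family $(0)$ is unimodular. Stability under base change follows from Lemma~\ref{lem:basic}(d). For the local character, let $(a_i)$ be unimodular in $\cK$, and for each $i$ let $(b_{ij})_j$ be unimodular in $\cK/\langle a_i\rangle$. After replacing $b_{ij}$ by $b_{ij}\oplus\Sigma b_{ij}$ we may assume that $b_{ij}\in\cK$. The elements $U(a_i\oplus b_{ij})$ form a $\tau_\cK$-cover of $U(0)$. By Proposition~\ref{prop:sheaf}(b) and Lemma~\ref{lem:basic}(b), the family $(a_i\oplus b_{ij})_{i,j}$ is unimodular, as required.

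(a) Let $\cK$ be any $2$-ring. By Lemma~\ref{lem:basic}(d), base changes of admissible covers are $\tau_\cK$-covers. Conversely, $\cK/\langle x\rangle$ is a filtered colimit of compact $2$-rings. By the same lemma, each unimodular family in it comes from a unimodular family in a compact $2$-ring. So the site of $\Specu\cK$ is $(\Prin(\cK)^\op,\tau_\cK)$. By Proposition~\ref{prop:sheaf}(a), the structure presheaf is already a sheaf. Hence the unit $\cK\to\Gamma(\Specu\cK)$ is an equivalence for every $\cK$, and $\Specu$ is fully faithful.

(b) Let $\{\cK\to\cK/\langle a_i\rangle\}_{i\in I}$ be an admissible cover of $\cG$, and let $\cL$ be a $\cK$-algebra. Karoubi quotients are epimorphisms of $2$-rings, so the maps $\cL\to\cL/\langle a_i\rangle$ are subterminal objects of the site of $\Spec^\cG\cL$. They cover the terminal object, and their product over $S\in\Pf(I)$ is the object $U_S=(\cL\to\cL_S)$. If $\cO$ is the structure sheaf, the unit therefore factors as
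\[
\cL\xrightarrow{\ \delta_\cL\ }\lim_{S\in\Pf(I)}\cL_S\longrightarrow\lim_{S\in\Pf(I)}\cO(U_S)\simeq\Gamma(\Spec^\cG\cL).
\]
So $\delta_\cL$ is faithful for every $\cL$. By Theorem~\ref{thm:A}, the family $(a_i)$ has a unimodular finite subfamily.

(c) Necessity follows from (b). If the topology of $\cG$ is contained in that of $\Guni$, then the topology that it induces on $\Prin(\cK)^\op$ is contained in $\tau_\cK$. The structure presheaf is then a sheaf, and we conclude as in (a).
\end{proof}

\subsection{Comparison with the Balmer spectrum}

By Lemma~\ref{lem:basic}(c), every cover of $\Guni$ is a cover of $\GZar$, so every $\GZar$-structure is a $\Guni$-structure. Local morphisms of structures are defined in terms of admissible morphisms alone. Hence $\LTop(\GZar)$ is a full subcategory of $\LTop(\Guni)$, compatibly with global sections.

\begin{lemma}\label{lem:weakprimes}
An ideal $\cJ\subseteq\cK$ is weakly prime if and only if every finite family in $\cK$ that becomes unimodular in $\cK/\cJ$ has a member in $\cJ$. Prime ideals are weakly prime, and the preimage of a weakly prime ideal under a map of $2$-rings is weakly prime.
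\end{lemma}

\begin{proof}
For the first statement, replace each member $b$ of a unimodular family in $\cK/\cJ$ by $b\oplus\Sigma b$, which lifts to $\cK$. The other two statements follow from the first, using Lemma~\ref{lem:basic}(c) and (d) respectively.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
(a) The site $(\Prin(\cK)^\op,\tau_\cK)$ is a poset with finite meets. So its $\infty$-topos of sheaves is $0$-localic, and is the $\infty$-topos of sheaves on its frame of subterminal objects \cite[\S6.4.5]{HTT}. The elements $U(x)$ generate this frame under joins and are closed under finite meets. They are compact, since every cover has a finite subcover by Proposition~\ref{prop:sheaf}(b). The frame is thus coherent, and it is the frame of open subsets of a spectral space $X$ \cite[\S II.3]{Joh}.

The points of $X$ are the filters in $\Prin(\cK)^\op$ that meet every cover of each of their elements. Filters correspond bijectively to ideals, with $\cJ$ corresponding to $\{U(x)\mid x\in\cJ\}$. By Proposition~\ref{prop:sheaf}(b), the ideal $\cJ$ gives a point exactly when every finite family in $\cK$ that is unimodular in some $\cK/\langle x\rangle$, with $x\in\cJ$, has a member in $\cJ$. Now $\cK/\cJ=\colim_{x\in\cJ}\cK/\langle x\rangle$. By Lemmas~\ref{lem:basic}(d) and~\ref{lem:weakprimes}, the condition therefore says that $\cJ$ is weakly prime. So $X=\Spcu\cK$, and the element $U(x)$ corresponds to the open set of the same name. Proposition~\ref{prop:sheaf}(a) gives $\cO(U(x))\simeq\cK/\langle x\rangle$, and the stalk at $\cJ$ is the colimit above.

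(b) By Lemma~\ref{lem:weakprimes} we have $\Spc\cK\subseteq\Spcu\cK$. This is the inclusion of a subspace, since both topologies are generated by the sets $U(a)$. The site of $\Spec\cK$ is the same poset with a finer topology, and pullback along the inclusion is sheafification for this finer topology. The two structure sheaves are sheafifications of the same presheaf, so one is the pullback of the other.

(c) By (b), the two spectra agree if and only if every weakly prime ideal is prime. If this is so, then $U(a\otimes b)=U(a)\cup U(b)$ in $\Spcu\cK$. Hence $U(a)$ and $U(b)$ form a $\tau_\cK$-cover of $U(a\otimes b)$. By Proposition~\ref{prop:sheaf}(b) and Lemma~\ref{lem:basic}(b), the pair $(a,b)$ is unimodular in $\cK/\langle a\otimes b\rangle$.

Conversely, assume the condition on pairs, and let $\cJ$ be weakly prime with $a\otimes b\in\cJ$. Then $(a,b)$ is unimodular in $\cK/\cJ$, so $a\in\cJ$ or $b\in\cJ$. As $\cJ$ is proper, it is prime. For rigid $\cK$ the condition on pairs holds by Lemma~\ref{lem:basic}(e).
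\end{proof}

By Theorem~\ref{thm:C}(a), the functor $\Specu$ takes values in weakly locally $2$-ringed spaces. Restricting the adjunction of Recollection~\ref{rec:spec} to these, and using Theorems~\ref{thm:B}(a) and~\ref{thm:C}, gives the Fundamental Adjunction stated in the introduction.

\subsection{Example: diagrams on a finite poset}

Fix a finite poset $Q$ and a rigid $2$-ring $\cK$. Put $\cA=\Fun(Q,\cK)$, which is a $\cK$-algebra via constant diagrams. For $q\in Q$, let $e_q\in\cA$ be the diagram with value $\unit$ at $q$ and zero elsewhere. For an upward closed subset $W\subseteq Q$, let $e_W$ be the extension by zero of the constant diagram $\unit$ on $W$. It comes with a map $e_W\to\unit$.

A maximal chain of upward closed subsets gives a finite filtration of $\unit$ with subquotients the $e_q$. Since $a\otimes e_q\simeq a(q)\otimes e_q$, every ideal $\cJ\subseteq\cA$ satisfies
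\begin{equation}\label{eq:diagramideals}
a\in\cJ\iff a(q)\otimes e_q\in\cJ\text{ for all }q\in Q .
\end{equation}

\begin{lemma}\label{lem:chain}
Let $C$ be a nonempty finite chain and $\cL$ a $2$-ring whose zero ideal is prime. Then the zero ideal of $\Fun(C,\cL)$ is weakly prime.
\end{lemma}

\begin{proof}
The $2$-ring $\Fun(C,\cL)$ is nonzero, so the empty family is not unimodular. Let $a_1,\dots,a_n$ be nonzero objects, with $n\ge1$. Choose $q_i\in C$ with $a_i(q_i)\ne0$, and reorder so that $q_1\le\dots\le q_n$. The object $b=\bigotimes_ia_i(q_i)$ of $\cL$ is nonzero. Suppose that $(\eps_i)$ is a vanishing flag for this ordering. Evaluating at $q_i$ and using Lemma~\ref{lem:basic}(a), we see that $b\otimes\eps_{i-1}(q_i)$ factors through $b\otimes\eps_i(q_i)$. For $i<n$, naturality shows that $\eps_i(q_i)$ factors through $\eps_i(q_{i+1})$. So $\mathrm{id}_b=b\otimes\eps_0(q_1)$ factors through the null map $b\otimes\eps_n(q_n)$, a contradiction.
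\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
Write $\cJ_{C,\cP}$ for the ideal in the statement. It is the kernel of $\cA\to\Fun(C,\cK/\cP)$, so it is weakly prime by Lemmas~\ref{lem:chain} and~\ref{lem:weakprimes}. It determines $\cP$ as its preimage in $\cK$, and it determines $C$ as the set of $q$ with $e_q\notin\cJ_{C,\cP}$. So the map in the statement is well defined and injective.

Let $\cJ\subseteq\cA$ be weakly prime. Its preimage $\cP\subseteq\cK$ is weakly prime, and hence prime by Theorem~\ref{thm:C}(c). The set $C=\{q\mid e_q\notin\cJ\}$ is nonempty by \eqref{eq:diagramideals}. Suppose that $q\in C$, $d\in\cK$ and $d\otimes e_q\in\cJ$. Since $d$ is dualizable, the pair $(d,e_q)$ is unimodular in $\cA/\cJ$ by Lemma~\ref{lem:basic}(e), and so $d\in\cP$. By \eqref{eq:diagramideals}, the ideal $\cJ$ therefore consists of those $a$ with $a(q)\in\cP$ for all $q\in C$.

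To see that $C$ is a chain, let $p,q\in Q$ be incomparable and put $W=\{r\mid r\ge p\}$. The map $e_W\to\unit$ becomes an equivalence after tensoring with $e_p$, and $e_q\otimes e_W=0$. So it gives a vanishing flag for $(e_p,e_q)$. By symmetry this pair is unimodular, and $p$ and $q$ cannot both lie in $C$. This proves surjectivity.

Write $V_C\subseteq\Ch(Q)$ for the set of nonempty subchains of $C$. These sets form a basis of $\Ch(Q)$. Under our bijection, for $a\in\cA$ and $x\in\cK$ we have
\[
U(a)=\bigcup_{C\in\Ch(Q)}V_C\times U\Bigl(\bigoplus_{q\in C}a(q)\Bigr),\qquad V_C\times U(x)=U\Bigl(x\oplus\bigoplus_{q\notin C}e_q\Bigr).
\]
So the bijection is a homeomorphism. Finally, $\cJ_{\{q\},\cP}$ is prime, being the preimage of $\cP$ under evaluation at $q$. If $C$ contains distinct elements $p$ and $q$, then $e_p\otimes e_q=0$ shows that $\cJ_{C,\cP}$ is not prime.
\end{proof}

\end{document}
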